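\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,xspace,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\push}{\textup{\texttt{PUSH}}\xspace}
\newcommand{\pull}{\textup{\texttt{PULL}}\xspace}
\newcommand{\pp}{\textup{\texttt{PUSH-PULL}}\xspace}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cg}{C_{\mathrm{grow}}}
\newcommand{\slow}{\mathcal{E}_{\mathrm{slow}}}
\newcommand{\fast}{\mathcal{E}_{\mathrm{fast}}}
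\newcommand{\late}{\mathcal{E}_{\mathrm{late}}}
\newcommand{\early}{\mathcal{E}_{\mathrm{early}}}

\title{Optimal Stopping Time Criteria for Rumor Spreading\\ on Arbitrary Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Out, Rivera, Sauerwald and Sylvester (ITCS 2024) showed that a spreading process on regular dynamic graphs grows from $A$ to $B$ informed vertices once $\sum_t\log(1+\delta_t)$ sufficiently exceeds $\log(B/A)$, where the $\delta_t$ are its expected growth factors. We find the optimal form of this criterion. The sum determines the logarithm of the number of informed vertices up to a tight additive error, in both directions and at all times. For $A\ge2$ an error of $h$ has probability at most $1/(4(A-1)\sinh^2(h/2))$, which is asymptotically exact. Only pairwise negative correlation is assumed, and a dual result holds for the uninformed vertices.

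We also extend the criterion to irregular graphs, as these authors proposed. For any fixed degree sequence with $m$ edges and any credibility function $q(t)$, \pp informs every vertex once $\sum_t\log(1+q(t)\varphi(G_t))\ge 2\log(2m)+h$, with probability at least $1-e^{-h}$. Here $\varphi$ is the conductance, and the constant $2$ is optimal. Finally, we determine the whole trajectory of the three classical protocols on regular expanders with changing credibility, and prove a sharp threshold for multiplicative decay.
\end{abstract}

\section{Introduction}

How far a rumor travels depends on who talks to whom, and on how readily it is believed. Both can change while the rumor is on its way. Contacts are rewired, and a story that was convincing on the first day may be doubted a week later. To capture this, Out, Rivera, Sauerwald and Sylvester~\cite{ORSS} studied the \push, \pull and \pp protocols on a sequence of graphs $(G_t)_{t\ge0}$, where a transmission in round $t$ succeeds with probability $q(t)$, the \emph{credibility}.

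Their main theorem does not refer to any protocol. Let $I_t$ be the informed set, and let $\delta_t|I_t|$ be the expected number of vertices informed in the next round. Suppose that the graphs are regular, that the events of becoming informed are negatively correlated, and that $\delta_t\le\Cg$. Then, for $1\le A<B\le n/2$, a process started from $A$ vertices has informed $B$ vertices as soon as
\begin{equation}\label{eq:old}
\sum_t\log(1+\delta_t)\ \ge\ \frac{\log\frac BA+\bigl(\log\frac BA+\log(1+\Cg)+1\bigr)^{2/3}}{\bigl(1-(1-\xi)A^{-\xi}\bigr)^2},\qquad \xi=10^{-30},
\end{equation}
except with probability $\exp(-\Omega((\log\frac BA)^{1/3}))$; see \cite[Theorem 3.1 and Corollary 4.3]{ORSS}. A similar theorem covers the shrinking of the uninformed set.

This leaves three questions. What is the right threshold? For a single source, \eqref{eq:old} asks for about $10^{60}\log B$. What is the right failure probability? And is there such a criterion on irregular graphs, which is the first open problem of~\cite{ORSS}? We answer all three.

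\subsection{Our Contribution}

\begin{itemize}
\item \textbf{The Optimal Criterion.} The right-hand side of \eqref{eq:old} can be replaced by $\log(B/A)+h$ for any $h>0$, with the failure probabilities in Table~\ref{tab:main}. The criterion is also necessary: $B$ vertices are unlikely to be informed while the sum is below $\log(B/A)-h$. We need neither regularity nor bounded growth, and only pairs of vertices have to be negatively correlated (Theorem~\ref{thm:grow}). Theorem~\ref{thm:shrink} does the same for the shrinking phase.

\item \textbf{Matching Lower Bounds.} Each failure probability in Table~\ref{tab:main} is matched by processes from the class of~\cite{ORSS} (Theorem~\ref{thm:opt}). In the first row, the two bounds have ratio $1+o(1)$ when $A$ and $A\sinh^2(h/2)$ tend to infinity.

\item \textbf{Arbitrary Graphs.} On an irregular graph, conductance controls the growth of the volume of $I_t$, and the volume need not be concentrated. We show that for \pp on graphs with a fixed degree sequence,
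\[
\frac{1}{\vol(I_t)}\prod_{i<t}\Bigl(1+q(i)\,\frac{e_i(I_i,V\setminus I_i)}{\vol(I_i)}\Bigr)
\]
is nevertheless a supermartingale. A weighted version allows the degrees to change arbitrarily (Theorem~\ref{thm:pp}). This gives the bound $2\log(2m)+h$ of the abstract, even if an adversary chooses $G_t$ and $q(t)$ after seeing $I_t$. Against such an adversary the constant $2$ is optimal (Proposition~\ref{prop:two}).

\item \textbf{Applications.} On regular graphs whose nontrivial eigenvalues are at most $\lambda$ in absolute value, we determine the logarithms of the numbers of informed and uninformed vertices at all times, up to an error of order $1+\lambda\log n$ (Theorem~\ref{thm:exp}). For $q(t)=(1-\alpha)^t$ and $\lambda=o(1)$, it follows that \push and \pull have a sharp threshold for informing almost everybody at $\alpha=\pi^2/(12\log n)$. The existence of a sharp threshold was suggested in \cite[Section 4.4]{ORSS}.
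\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcc}
\toprule
Additional hypothesis & Upper bound & Worst case is at least\\
\midrule
$A\ge2$ & $\dfrac1{4(A-1)\sinh^2(h/2)}$ & $\dfrac1{4A\sinh^2(h/2)+5}$\\
$A=1$ & $(h+4)e^{-h}$ & $\frac19\lfloor h/\log2\rfloor e^{-h}$\\
$\delta_t\le\Cg$, and $A,h\to\infty$ & $A^{-(1-o(1))h/\log(1+\Cg)}$ & $A^{-(1+o(1))h/\log(1+\Cg)}$\\
$\mathcal P_1'$ (true for the three protocols) & $e^{-A(h-1+e^{-h})}$ & $\frac1{e\sqrt A}\,e^{-A(h-1+e^{-h})}$\\
\bottomrule
\end{tabular}
\caption{The probability that fewer than $B$ vertices are informed when $\sum_t\log(1+\delta_t)$ reaches $\log(B/A)+h$, under pairwise negative correlation. Property $\mathcal P_1'$ is in Definition~\ref{def:proc}.}
\label{tab:main}
\end{table}

\subsection{Related Work}

\paragraph{Complete Graphs and Expanders.} The analysis of \push on complete graphs goes back to Frieze and Grimmett~\cite{FG} and Pittel~\cite{Pit}. Doerr and Kostrygin~\cite{DK} found spreading times up to an additive constant, with exponential tails, using only success probabilities and pairwise covariances. Their processes are symmetric in the vertices and homogeneous in time. Daknama, Panagiotou and Reisser~\cite{DPR} treated constant credibility on almost regular expanders, with error $o(\log n)$. For regular graphs and constant $q<1$, Corollary~\ref{cor:fixed} sharpens this error, and reaches the precision of~\cite{DK} whenever $\lambda=O(1/\log n)$.

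\paragraph{Conductance and Dynamic Graphs.} Chierichetti, Giakkoupis, Lattanzi and Panconesi~\cite{CGLP} proved that \pp takes $O(\log n/\varphi)$ rounds on any static graph of conductance $\varphi$. Giakkoupis, Sauerwald and Stauffer~\cite{GSS} showed that $\sum_t\varphi(G_t)\ge K\log n$ suffices against an adaptive adversary, for a large constant $K$, if each degree changes by a bounded factor. Corollary~\ref{cor:pp} contains both results. It adds the credibility function, uses only the conductance of the current informed set, and has the optimal leading constant for dynamic graphs. Pourmiri and Mans~\cite{PM} studied the asynchronous protocol on irregular dynamic graphs.

\paragraph{Martingale Methods.} The idea of using the reciprocal of the number of informed vertices as a potential appears in work of Mosk-Aoyama and Shah~\cite{MS}, on gossip with a doubly stochastic call matrix. Their bound loses a constant factor in the rate. Our main step is a reciprocal inequality that loses nothing (Lemma~\ref{lem:rec}); its proof borrows Thomson's principle for parallel resistors~\cite{LP}. Our exponential supermartingales are modeled on the generating functions of the Yule process and the pure death process~\cite{AN}. Theorem~\ref{thm:shrink}(i) is the multiplicative drift argument~\cite{DJW,DG} with a predictable rate. Doerr and K\"otzing~\cite{DKo} bound hitting times under multiplicative growth up to constant factors, for a fixed rate and processes that may also decrease.

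\section{Models and Notation}

\subsection{Notation}

\paragraph{Graph Notation.} The graphs $G_t=(V,E_t)$ are simple and $|V|=n$. In $G_t$, we write $d_t(v)$ for the degree of $v$, $N_t(v)$ for its neighborhood, $\vol_t(S)=\sum_{v\in S}d_t(v)$, and $e_t(S,S')$ for the number of edges between disjoint sets $S$ and $S'$. The conductance of a set and of the graph are
\[
\varphi_t(S)=\frac{e_t(S,V\setminus S)}{\min\{\vol_t(S),\vol_t(V\setminus S)\}},\qquad \varphi(G_t)=\min_{\emptyset\ne S\subsetneq V}\varphi_t(S),
\]
with $\varphi_t(V)=0$. For a $d$-regular graph $G$, let $\lambda(G)$ be the second largest absolute value of an eigenvalue of the adjacency matrix, divided by $d$.

\paragraph{Model Notation.} A \emph{process} is a sequence $\emptyset\ne I_0\subseteq I_1\subseteq\dots\subseteq V$ adapted to a filtration $(\mathfrak F^t)$, with $I_0$ deterministic. We put $U_t=V\setminus I_t$ and $\Delta_{t+1}=I_{t+1}\setminus I_t$. The \emph{spreading time} is $T=\min\{t:U_t=\emptyset\}$, where $\min\emptyset=\infty$. The symbols $\PP_t$, $\EE_t$, $\Var_t$ denote conditioning on $\mathfrak F^t$. When $t$ is fixed and $v\in U_t$, we write $B_v$ for the indicator of $v\in I_{t+1}$ and $p_v=\EE_t[B_v]$. Logarithms are natural, and w.h.p.\ means with probability $1-o(1)$.

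We measure sets by fixed weights $w\colon V\to(0,\infty)$, with $w(S)=\sum_{v\in S}w(v)$. The setting of~\cite{ORSS} is $w\equiv1$.

\subsection{Protocols and Credibility Function}

In each round, every non-isolated vertex calls a uniformly random neighbor, independently of the others. In \push an informed caller transmits the rumor, in \pull an uninformed caller receives it from an informed neighbor, and in \pp both happen. Each transmission in round $t$ is accepted independently with probability $q(t)\in[0,1]$. Both $G_t$ and $q(t)$ may be $\mathfrak F^t$-measurable, except that $q$ is deterministic in Theorem~\ref{thm:exp} and its corollaries.

\subsection{Our Class of Spreading Processes}

\begin{definition}\label{def:proc}
We consider the following properties, each required for all $t$ and all $S\subseteq U_t$.
\begin{itemize}
\item[$\mathcal P_0$:] $\EE_t[B_uB_v]\le p_up_v$ for distinct $u,v\in U_t$.
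\item[$\mathcal P_1$:] $\EE_t\bigl[\prod_{v\in S}B_v\bigr]\le\prod_{v\in S}p_v$.
\item[$\mathcal P_1'$:] $\EE_t\bigl[\prod_{v\in S}(1-B_v)\bigr]\le\prod_{v\in S}(1-p_v)$.
\end{itemize}
The expected growth and shrinking factors, and the two \emph{clocks}, are
\[
\delta_t=\frac{\EE_t[w(\Delta_{t+1})]}{w(I_t)},\quad \sigma_t=\frac{\EE_t[w(\Delta_{t+1})]}{w(U_t)},\quad
\Lambda_t=\sum_{i<t}\log(1+\delta_i),\quad \Gamma_t=-\sum_{i<t}\log(1-\sigma_i),
\]
where $\sigma_t=0$ if $U_t=\emptyset$.
\end{definition}

Property $\mathcal P_1$ is the one assumed in~\cite{ORSS}. Each of $\mathcal P_1$ and $\mathcal P_1'$ implies $\mathcal P_0$. Note that $\Lambda_{t+1}$ and $\Gamma_{t+1}$ are $\mathfrak F^t$-measurable. The next lemma drives all our results on growth.

\begin{lemma}\label{lem:rec}
Assume $\mathcal P_0$. Fix $t$ and $a>0$, and let $X=w(\Delta_{t+1})$ and $\mu=\EE_t[X]$.
\begin{enumerate}[(i)]
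\item If numbers $c_v\ge0$ satisfy $\displaystyle 1-p_v\le\frac{1-c_v/w(v)}{1+c_v/a}$ for all $v\in U_t$, then $\displaystyle\EE_t\Bigl[\frac1{a+X}\Bigr]\le\frac1{a+\sum_vc_v}$.
\item If $w\le1$, then $\displaystyle\EE_t\Bigl[\frac a{a+X}\Bigr]\le\frac{a+1}{a+1+\mu}$ and $\displaystyle\PP_t[X=0]\le\frac1{1+\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis of (i) is equivalent to
\begin{equation}\label{eq:cv}
c_v\bigl(a+w(v)(1-p_v)\bigr)\le a\,w(v)\,p_v .
\end{equation}
So $c_v=0$ when $p_v=0$, and we may discard such vertices. Put $b=a+\sum_vc_v$, $x_v=c_v/(bp_v)$ and $Y=\sum_vx_vB_v$. By the Cauchy--Schwarz inequality,
\[
1=\Bigl((1-Y)+\sum_vx_vB_v\Bigr)^2\le(a+X)\Bigl(\frac{(1-Y)^2}a+\sum_v\frac{x_v^2B_v}{w(v)}\Bigr).
\]
We have $\EE_t[1-Y]=a/b$, and $\Var_t[Y]\le\sum_vx_v^2p_v(1-p_v)$ by $\mathcal P_0$. Together with \eqref{eq:cv}, this gives
\[
\EE_t\Bigl[\frac1{a+X}\Bigr]\le\frac a{b^2}+\sum_v\frac{c_v^2}{b^2}\cdot\frac{a+w(v)(1-p_v)}{a\,w(v)\,p_v}\le\frac{a+\sum_vc_v}{b^2}=\frac1b .
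\]
If $w\le1$, then $c_v=a\,w(v)p_v/(a+1)$ satisfies \eqref{eq:cv}. This gives the first bound in (ii), and letting $a\to0$ gives the second.
\end{proof}

We also use the standard moment comparison of Panconesi and Srinivasan~\cite{PS}.

\begin{lemma}\label{lem:gf}
Let $w\le1$. If $z\ge1$ and $\mathcal P_1$ holds, or if $0<z\le1$ and $\mathcal P_1'$ holds, then
\[
\EE_t\bigl[z^{w(\Delta_{t+1})}\bigr]\le\prod_{v\in U_t}\bigl(1+p_v(z-1)\bigr)^{w(v)} .
\]
\end{lemma}

\begin{proof}
Write $z^{w(v)B_v}$ as $1+(z^{w(v)}-1)B_v$ in the first case, and as $z^{w(v)}+(1-z^{w(v)})(1-B_v)$ in the second. The product over $v$ expands with nonnegative coefficients, so its expectation is at most $\prod_v\EE_t[z^{w(v)B_v}]$. By Jensen's inequality, $\EE_t[z^{w(v)B_v}]\le(\EE_t[z^{B_v}])^{w(v)}$.
\end{proof}

\subsection{Specific Protocols and Growth Factors}

\begin{lemma}\label{lem:na}
On any graph sequence, \push, \pull and \pp satisfy $\mathcal P_1$ and $\mathcal P_1'$.
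\end{lemma}

\begin{proof}
Let $\xi_{u,v}$ indicate that the call made by $u$ informs $v\in U_t$. For each $u$, at most one of these indicators is $1$, and different callers are independent. The variables $B_v=\max_u\xi_{u,v}$ are increasing functions of disjoint sets of indicators. Apply Lemma~\ref{lem:tool-na}.
\end{proof}

On an arbitrary graph, we measure the cut around $I_t$ by
\[
Q_t=\sum_{v\in U_t}\ \sum_{u\in N_t(v)\cap I_t}\min\Bigl\{\frac{w(u)}{d_t(u)},\frac{w(v)}{d_t(v)}\Bigr\}.
\]
This is the flow across the cut of the Metropolis chain with stationary measure $w$. If $w=d_t$, it is simply $e_t(I_t,U_t)$.

\begin{lemma}\label{lem:pp}
For \pp on any graph sequence and for any weights,
\[
\EE_t\Bigl[\frac1{w(I_{t+1})}\Bigr]\le\frac1{w(I_t)+q(t)Q_t}.
\]
\end{lemma}

\begin{proof}
Let $q=q(t)$ and $a=w(I_t)$. For $v\in U_t$, let $J_v=N_t(v)\cap I_t$, and let $c_v$ be $q$ times the inner sum in the definition of $Q_t$. Suppose $J_v\ne\emptyset$. Bounding each minimum by its second term, and then by its first term together with $w(u)\le a$, gives
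\[
\frac{c_v}{w(v)}\le\frac{q|J_v|}{d_t(v)}\qquad\text{and}\qquad\frac{c_v}a\le\sum_{u\in J_v}\frac q{d_t(u)} .
\]
The pull by $v$ and the pushes to $v$ are independent, and $\prod_i(1-x_i)\le1/(1+\sum_ix_i)$ for $x_i\in[0,1]$. Hence
\[
1-p_v=\Bigl(1-\frac{q|J_v|}{d_t(v)}\Bigr)\prod_{u\in J_v}\Bigl(1-\frac q{d_t(u)}\Bigr)\le\frac{1-c_v/w(v)}{1+c_v/a}.
\]
The final bound is trivial if $J_v=\emptyset$. Now apply Lemma~\ref{lem:rec}(i).
\end{proof}

Thus pulls supply the expected gain, and pushes pay for the variance caused by heavy vertices. For expanders we need sharper estimates. Define $\chi$ and the rates $g$ and $s$ by
\[
g(q)=\log(1+\chi q),\qquad
\begin{array}{c|ccc}
 &\push&\pull&\pp\\\hline
\chi&1&1&2\\
s(q)&q&-\log(1-q)&q-\log(1-q)
\end{array}
\]

\begin{lemma}\label{lem:exp}
Let $w\equiv1$, and let $G_t$ be regular with $\lambda(G_t)\le\lambda\le1/5$. Put $q=q(t)$, $x=|I_t|/n$ and $y=1-x>0$. For each of the three protocols, the following hold.
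\begin{enumerate}[(i)]
\item If $x\le1/2$, then $q/5\le\delta_t\le\chi q$, $\ \log(1+\delta_t)=g(q)+O(q(x+\lambda))$, and $-\log(1-\sigma_t)=O(qx)$.
\item If $x>1/2$, then $\sigma_t\ge q/5$. If moreover $q\le1-\eps$ or the protocol is \push, then $-\log(1-\sigma_t)=s(q)+O(q(y+\lambda))$.
\end{enumerate}
The constant in (ii) depends only on $\eps$, and is absolute for \push.
\end{lemma}

\begin{proof}
Let $d$ be the degree and $a_v=|N_t(v)\cap I_t|/d$. Then $1-p_v=f(a_v)$, where $f(a)$ is $(1-q/d)^{da}$ for \push, $1-qa$ for \pull, and their product for \pp. We have $(1-qa_v)^\chi\le f(a_v)\le e^{-\chi qa_v}$, and hence
\[
\max\{qa_v/2,\ \chi qa_v-2qa_v^2\}\le p_v\le\chi qa_v .
\]
Sum these bounds over $U_t$ and use Lemma~\ref{lem:tool-spec}. The first lower bound gives $\max\{\delta_t,\sigma_t\}\ge\frac q2\cdot\frac{1-\lambda}2\ge q/5$. The other two bounds give
\[
\chi q\ge\delta_t\ge\chi q(1-\lambda)y-2q(x+\lambda^2)\ge\chi q-4q(x+\lambda).
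\]
If $x\le1/2$, the mean of $a_v$ over $U_t$ is at most $(1+\lambda)x\le0.6$. So $\sigma_t\le3qx$, and $1-\sigma_t\ge0.4^2$ by convexity. This proves (i).

If $x>1/2$, the mean of $1-a_v$ over $U_t$ is at most $1-(1-\lambda)x\le y+\lambda$. Since $-3q\le f'\le0$ on $[0,1]$, we get $f(1)\le1-\sigma_t\le f(1)+3q(y+\lambda)$. Finally, $f(1)\ge\eps/4$ (or $f(1)\ge1/4$ for \push), and $|\log f(1)+s(q)|\le q^2/d\le q\lambda$.
\end{proof}

\section{Bounding the Number of Informed Vertices}

We start all processes at time $0$. By conditioning, the results apply equally from any later stopping time.

\subsection{Growing Phase}

Let $A=w(I_0)$. For $h>0$, define
\[
\slow=\Bigl\{\exists t:\ \log\frac{w(I_t)}A\le\Lambda_t-h\Bigr\},\qquad
\fast=\Bigl\{\exists t:\ \log\frac{w(I_t)}A\ge\Lambda_t+h\Bigr\}.
\]

\begin{theorem}\label{thm:grow}
Consider a process satisfying $\mathcal P_0$, with weights $w\le1$, and let $h>0$.
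\begin{enumerate}[(i)]
\item We have $\PP[\fast]\le e^{-h}$. If $A>1$, then
\[
\PP[\slow\cup\fast]\le\frac1{4(A-1)\sinh^2(h/2)} .
\]
\item If $w\equiv1$, then $\PP[\slow]\le(h+4)e^{-h}$ for every $A\ge1$.
\item Suppose $\delta_t\le\Cg$ for all $t$. If $\theta>0$ and $\eps\in(0,1)$ satisfy
\[
(\theta+1)\Bigl(1+\frac{\Cg}{1-\eps}\Bigr)^{\theta+1}\le2\eps(1-\eps)A,
\]
then $\PP[\slow]\le(1-\eps)^{-\theta}e^{-\theta h}$. In particular, for fixed $\Cg>0$, $h\ge1$ and $A\to\infty$, we have $\PP[\slow]\le A^{-(1-o(1))h/\log(1+\Cg)}$.
\item Under $\mathcal P_1'$ we have $\PP[\slow]\le e^{-A(h-1+e^{-h})}$. Under $\mathcal P_1$ we have $\PP[\fast]\le e^{-A(e^h-1-h)}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:tau}
To obtain the stopping time criterion, let
\begin{equation}\label{eq:tau}
\tau=\min\{t:\Lambda_t\ge\log(B/A)+h\}.
\end{equation}
The failure event $\{\tau<\infty,\ w(I_\tau)<B\}$ is contained in $\slow$, for all $B$ at once. Reaching weight $B$ while $\Lambda_t\le\log(B/A)-h$ implies $\fast$. For $w\equiv1$ and $|I_t|\le n/2$, our $\delta_t$ is that of~\cite{ORSS}. So the choice $h=(\log(B/A))^{2/3}$ in (ii) already improves both the threshold and the failure probability in \eqref{eq:old}.
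\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:grow}]
Write $N=w(I_t)$, $X=w(\Delta_{t+1})$ and $\mu=\EE_t[X]=N\delta_t$. The process
\[
W_t=w(I_t)e^{-\Lambda_t}
\]
is a martingale with $W_0=A$. The two events say that $W_t\le Ae^{-h}$, respectively $W_t\ge Ae^h$, for some $t$. We use Ville's inequality (Lemma~\ref{lem:tool-ville}) throughout.

\smallskip\noindent\textit{Proof of (i).} The first bound is Ville's inequality for $W_t$. If $N>1$, then Lemma~\ref{lem:rec}(ii) with $a=N-1$ gives
\begin{equation}\label{eq:key}
\EE_t\Bigl[\frac{N-1}{N-1+X}\Bigr]\le\frac N{N+\mu}=\frac1{1+\delta_t}.
\end{equation}
So for $A>1$, the process $Z_t=e^{\Lambda_t}/(w(I_t)-1)$ is a supermartingale, and $Z_t\ge1/W_t$. Therefore
\[
\frac{W_t}A+AZ_t-2\ \ge\ \frac{W_t}A+\frac A{W_t}-2=4\sinh^2\Bigl(\frac12\log\frac{W_t}A\Bigr).
\]
The left-hand side is thus a nonnegative supermartingale. It starts at $1/(A-1)$, and on $\slow\cup\fast$ it reaches $4\sinh^2(h/2)$.

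\smallskip\noindent\textit{Proof of (ii).} For $A\ge2$, Ville's inequality for $Z_t$ gives $\PP[\slow]\le\frac A{A-1}e^{-h}\le2e^{-h}$. Let $A=1$, put $y_t=h-\Lambda_t$, and consider $Y_t=e^{-y_t}H(|I_t|,y_t)$, where
\[
H(k,y)=\frac1{k-1}\ \ (k\ge2),\qquad H(1,y)=4+y\ \ (y>0),\qquad H(1,y)=2\ \ (y\le0).
\]
Stop at the first time that $|I_t|\le e^{-y_t}$. This happens exactly on $\slow$, and at that time $Y_t\ge1$. As $Y_0=(h+4)e^{-h}$, it suffices to show that the stopped process is a supermartingale. For $|I_t|\ge2$ this is \eqref{eq:key}.

Otherwise $|I_t|=1$ and $y=y_t>0$. Put $\ell=\log(1+\mu)$ and $K=H(1,y-\ell)\ge2$. Then
\[
H(1+X,y-\ell)\le(K-2)\mathbf 1_{\{X=0\}}+\frac2{1+X}.
\]
By Lemma~\ref{lem:rec}(ii) with $a=1$,
\[
e^y\,\EE_t[Y_{t+1}]\le(1+\mu)\Bigl(\frac{K-2}{1+\mu}+\frac4{2+\mu}\Bigr)=K+\frac{2\mu}{2+\mu}\le K+\min\{\ell,2\}.
\]
If $\ell<y$ then $K=4+y-\ell$, and otherwise $K=2$. In both cases the last expression is at most $4+y=e^yY_t$.

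\smallskip\noindent\textit{Proof of (iii).} Let $a=N-\eps A\ge(1-\eps)N$, $f(x)=(1+x)^{-\theta}$ and $z=\mu/a\le\Cg/(1-\eps)$. By $\mathcal P_0$ we have $\Var_t[X/a]\le z/a$. Since $f''\le\theta(\theta+1)$ on $[0,\infty)$,
\[
\EE_t[f(X/a)]\le f(z)+\frac{\theta(\theta+1)z}{2a}.
\]
On the other hand, $z-\delta_t=z\eps A/N$, so convexity gives
\[
f(\delta_t)\ge f(z)+\theta(1+z)^{-\theta-1}\,\frac{z\eps A}N .
\]
The hypothesis implies $(\theta+1)(1+z)^{\theta+1}\le2\eps Aa/N$, whence $\EE_t[f(X/a)]\le f(\delta_t)$. Thus $\bigl(e^{\Lambda_t}/(w(I_t)-\eps A)\bigr)^\theta$ is a supermartingale that dominates $W_t^{-\theta}$, and the bound follows. For the last claim take $\eps=1/\log A$, which allows $\theta=(1-o(1))\log A/\log(1+\Cg)$.

\smallskip\noindent\textit{Proof of (iv).} Let $\theta>0$ under $\mathcal P_1'$, and $-1<\theta<0$ under $\mathcal P_1$. Put $z_t=1/(1+\theta e^{-\Lambda_t})$. A direct calculation gives $1+\delta_t(1-z_{t+1})=z_{t+1}/z_t>0$. By Lemma~\ref{lem:gf},
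\[
\EE_t\bigl[z_{t+1}^X\bigr]\le e^{-N\delta_t(1-z_{t+1})}\le\bigl(1+\delta_t(1-z_{t+1})\bigr)^{-N}=(z_t/z_{t+1})^N .
\]
So $z_t^{w(I_t)}$ is a supermartingale. It starts at $(1+\theta)^{-A}$ and is at least $e^{-\theta W_t}$. Choose $1+\theta=e^h$ for $\slow$ and $1+\theta=e^{-h}$ for $\fast$.
\end{proof}

\subsection{Shrinking Phase}

Let $C=w(U_0)>0$. For $D,h>0$, define
\begin{align*}
\late&=\{\exists t:\ \Gamma_t\ge\log(C/D)+h\text{ and }w(U_t)\ge D\},\\
\early&=\{\exists t:\ \Gamma_t\le\log(C/D)-h\text{ and }w(U_t)\le D\}.
\end{align*}

\begin{theorem}\label{thm:shrink}
Consider a process with weights $w\le1$, and let $D,h>0$.
\begin{enumerate}[(i)]
\item With probability at least $1-e^{-h}$, we have $w(U_t)<Ce^{h-\Gamma_t}$ for all $t<T$. In particular, $\PP[\late]\le e^{-h}$.
\item Under $\mathcal P_0$, each of $\late$ and $\early$ has probability at most $\dfrac1{4D\sinh^2(h/2)}$.
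\item Under $\mathcal P_1'$ we have $\PP[\late]\le e^{-D(h-1+e^{-h})}$. Under $\mathcal P_1$ we have $\PP[\early]\le e^{-D(e^h-1-h)}$.
\end{enumerate}
\end{theorem}

Unlike \cite[Section 3.2]{ORSS}, this does not require $\sigma_t$ to be bounded away from $1$. For $w\equiv1$ and $D=1$, it locates the spreading time at $\Gamma_t=\log C\pm h$.

\begin{proof}
Write $M_t=w(U_t)$. We have $\EE_t[M_{t+1}]=(1-\sigma_t)M_t$, so $M_te^{\Gamma_t}$ is a supermartingale (with $0\cdot\infty=0$). This gives (i).

For the other parts, we first make the clock stop exactly at a given value $\gamma\ge0$. Fix a horizon $t_0$, and let $\zeta$ be the first $t$ with $t=t_0$ or $\Gamma_{t+1}>\gamma$. This is a stopping time. Run the process for $\zeta$ rounds, and then run one modified round with shrinking factor $\sigma^*=1-e^{\Gamma_\zeta-\gamma}$, as follows. If $\zeta<t_0$, keep each vertex of $\Delta_{\zeta+1}$ independently with probability $\sigma^*/\sigma_\zeta<1$. If $\zeta=t_0$, inform each remaining vertex independently with probability $\sigma^*$. Independent thinning preserves each property in Definition~\ref{def:proc}; for $\mathcal P_1'$, expand the product of the factors $1-rB_v=(1-r)+r(1-B_v)$.

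Let $M^*$ be the uninformed weight after the modified round. A round with shrinking factor $0$ informs nobody, so almost surely, for all $t\le t_0$,
\begin{equation}\label{eq:sand}
\Gamma_t\le\gamma\ \Rightarrow\ M^*\le M_t,\qquad\qquad\Gamma_t\ge\gamma\ \Rightarrow\ M^*\ge M_t .
\end{equation}
Along the modified process put $r_t=e^{\Gamma_t-\gamma}\le1$. Then $r_{t+1}(1-\sigma_t)=r_t$, and the final value of $r_t$ is $1$ unless all vertices are already informed. Since $r_tM_t$ is a martingale, $\EE[M^*]=\nu:=Ce^{-\gamma}$.

Under $\mathcal P_0$, concavity gives $\Var_t[M_{t+1}]\le\sum_vw(v)p_v(1-p_v)\le M_t\sigma_t(1-\sigma_t)$. Hence $\Var_t[r_{t+1}M_{t+1}]\le r_tM_t(r_{t+1}-r_t)$. It follows that $(r_tM_t)^2+r_tM_t(1-r_t)$ is a supermartingale, and so $\Var[M^*]\le\nu$.

Next let $z\ge1$ under $\mathcal P_1'$, or $0<z\le1$ under $\mathcal P_1$, and put $z_t=1+r_t(z-1)$. Lemma~\ref{lem:gf} applied to $1/z_{t+1}$, followed by the weighted AM--GM inequality, gives
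\[
\EE_t\bigl[z_{t+1}^{M_{t+1}}\bigr]\le\prod_{v\in U_t}\bigl(1+(1-p_v)(z_{t+1}-1)\bigr)^{w(v)}\le\bigl(1+(1-\sigma_t)(z_{t+1}-1)\bigr)^{M_t}=z_t^{M_t}.
\]
Therefore $\EE[z^{M^*}]\le z_0^C\le e^{\nu(z-1)}$.

Take $\gamma=\log(C/D)+h$ for $\late$, and $\gamma=\log(C/D)-h$ for $\early$. If $\gamma<0$, the event in question is empty. Otherwise $\nu=De^{-h}$, respectively $\nu=De^h$. By \eqref{eq:sand}, if the event occurs by time $t_0$ then $M^*\ge D$, respectively $M^*\le D$. Chebyshev's inequality bounds the probability by $\nu/(D-\nu)^2=1/(4D\sinh^2(h/2))$. Markov's inequality for $z^{M^*}$ with $z=D/\nu$ gives (iii). Finally, let $t_0\to\infty$.
\end{proof}

\subsection{Arbitrary Graphs}

Consider graphs with a fixed degree sequence $d$, and take $w=d/d_{\max}$. For \pull, the factors $\delta_t$ and $\sigma_t$ are exactly $q(t)e_t(I_t,U_t)$ divided by $\vol(I_t)$ and by $\vol(U_t)$. So Theorems~\ref{thm:grow} and~\ref{thm:shrink} describe \pull on irregular graphs, with $A=\vol(I_0)/d_{\max}$. The bounds on growth deteriorate when $A$ is small, as they must: \pull is slow to leave a leaf of a star. For \pp there is no such loss.

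\begin{theorem}\label{thm:pp}
Consider \pp on any graph sequence, with any credibility function and any weights. Let $h>0$ and $w_{\min}=\min_vw(v)$. Each of the following holds with probability at least $1-e^{-h}$.
\begin{enumerate}[(i)]
\item For all $t$, $\quad\displaystyle\sum_{i<t}\log\Bigl(1+\frac{q(i)Q_i}{w(I_i)}\Bigr)<\log\frac{w(I_t)}{w(I_0)}+h$.
\item For all $t<T$, $\quad\displaystyle\sum_{i<t}\log\Bigl(1+\frac{q(i)Q_i}{w(I_i)}+\frac{q(i)Q_i}{w(U_i)}\Bigr)<\log\frac{w(V)^2}{w(I_0)\,w_{\min}}+h$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pp}, the exponential of the sum in (i), divided by $w(I_t)$, is a supermartingale. Ville's inequality gives (i).

For (ii), consider $R_t=w(U_t)/w(I_t)=w(V)/w(I_t)-1$. For $t<T$, put $a=q(t)Q_t/w(U_t)$ and $b=q(t)Q_t/w(I_t)$. By Lemma~\ref{lem:pp} and the inequality $(1-a)(1+a+b)\le1+b$,
\[
\EE_t[R_{t+1}]\le\frac{w(U_t)-q(t)Q_t}{w(I_t)+q(t)Q_t}=R_t\,\frac{1-a}{1+b}\le\frac{R_t}{1+a+b}.
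\]
So $R_t$ times the exponential of the sum in (ii), stopped at $T$, is a supermartingale. We have $R_0\le w(V)/w(I_0)$, and $R_t\ge w_{\min}/w(V)$ for $t<T$. Apply Ville's inequality again.
\end{proof}

\begin{corollary}\label{cor:pp}
Suppose there are weights $w\ge1$, a number $\rho\ge1$ and numbers $k_t>0$ such that $k_tw(v)\le d_t(v)\le\rho k_tw(v)$ for all $v$ and $t$. Let $\Phi_t=\sum_{i<t}\log(1+q(i)\varphi_i(I_i)/\rho)$. For \pp, each of the following holds with probability at least $1-e^{-h}$.
\begin{enumerate}[(i)]
\item For all $B\le w(V)/2$, we have $w(I_t)\ge B$ whenever $\Phi_t\ge\log(B/w(I_0))+h$.
\item We have $I_t=V$ whenever $\Phi_t\ge2\log w(V)+h$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $Q_t\ge e_t(I_t,U_t)/(\rho k_t)$ and $w(S)\le\vol_t(S)/k_t$. So $Q_t/\min\{w(I_t),w(U_t)\}\ge\varphi_t(I_t)/\rho$, and Theorem~\ref{thm:pp} applies.
\end{proof}

For a fixed degree sequence with $m$ edges and no isolated vertex, take $w=d$ and $\rho=1$. The threshold in (ii) is then $2\log(2m)+h$. Integrating the tail, and bounding the last round by $\log2$, gives
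\begin{equation}\label{eq:mean}
\EE\Bigl[\sum_{t<T}\log\bigl(1+q(t)\varphi(G_t)\bigr)\Bigr]\le2\log(2m)+2 .
\end{equation}
On a static connected graph with $q=1$, we get that $\lceil(4\log n+h)/\log(1+\varphi(G))\rceil$ rounds suffice with probability at least $1-e^{-h}$. For regular graphs whose degree changes arbitrarily over time, $w\equiv1$ gives the threshold $2\log n+h$.

\subsection{Optimality}

The processes in the next theorem ignore the graph, so they can be viewed as running on the complete graph. They satisfy $\mathcal P_1$, and their growth factors are bounded independently of $n$.

\begin{theorem}\label{thm:opt}
Let $w\equiv1$, let $A\ge1$ be an integer, and let $h>0$. With $\tau$ as in \eqref{eq:tau}, let $F$ be the supremum of $\PP[\tau<\infty,\ |I_\tau|<B]$ over all $B>A$, all $n\ge2B$ and all processes satisfying $\mathcal P_1$ with $|I_0|=A$.
\begin{enumerate}[(i)]
\item We have $F\ge1/(4A\sinh^2(h/2)+5)$.
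\item If $A=1$, then $F\ge\frac19\lfloor h/\log2\rfloor e^{-h}$.
\item Among processes with $\delta_t\le\Cg$, for fixed $\Cg>0$, the supremum is $A^{-(1+o(1))h/\log(1+\Cg)}$ as $A,h\to\infty$.
\item Among processes that also satisfy $\mathcal P_1'$, the supremum is at least $e^{-A(h-1+e^{-h})}/(e\sqrt A)$.
\end{enumerate}
Moreover, for fixed $h$ and integers $D\to\infty$, the supremum of $\PP[\late]$ over all $C$ and all processes satisfying $\mathcal P_1$ is $(1+o(1))/(4D\sinh^2(h/2))$.
\end{theorem}

\begin{proof}
We use two kinds of rounds. A \emph{step} informs one prescribed vertex with certainty, and leaves $W_t=|I_t|e^{-\Lambda_t}$ unchanged. A \emph{$b$-burst}, for $2\le b\le M:=|U_t|$, \emph{stalls} with probability $\frac{M-b}{b(M-1)}$ and informs nobody; otherwise it informs a uniformly random $b$-subset of $U_t$. In a burst, $p_v=\frac{b-1}{M-1}$ for every $v$. A given set of size $k\le b$ is informed with probability $p_v\prod_{i=1}^{k-1}\frac{b-i}{M-i}\le p_v^k$, so $\mathcal P_1$ holds. The expected number of new vertices lies in $[b-1,b]$, and the stalling probability tends to $1/b$ as $n\to\infty$.

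Suppose that a bounded number of bursts leads to a state with $W_t\le Ae^{-h'}$, where $h'>h$. Continue with steps until $|I_t|=B-1$. Then $\Lambda_t\ge\log\frac{B-1}A+h'\ge\log\frac BA+h$ for large $B$, so the criterion fails. The bounds in (i) and (ii) are right-continuous in $h$, so there it suffices to reach $W_t\le Ae^{-h}$.

\smallskip\noindent\textit{Proof of (i).} Let $r>e^h$ solve $(r-1)(r-e^h)=e^h/A$. Until the first stall, use in round $j$ a burst of size $b_j=\lceil(r-1)|I_j|\rceil+1$. Each burst multiplies $e^{\Lambda}$ by at least $r$. A successful one exceeds its expectation by at most one vertex, so it increases $W$ by at most $r^{-j-1}$. After the first stall we therefore have
\[
W\le\frac1r\Bigl(A+\frac1{r-1}\Bigr)=Ae^{-h}.
\]
Put $K_j=(r-1)|I_j|+2\ge b_j$. Then $K_{j+1}\le K_j+(r-1)b_j\le rK_j$, so $b_j\le r^jK_0$. Let $n$, and then the number of bursts, tend to infinity. The probability of never stalling tends to $\prod_j(1-1/b_j)\le1/(1+\sum_j1/b_j)$, and $\sum_j1/b_j\ge r/((r-1)K_0)$. Hence
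\[
F\ge\frac1{1+(r-1)K_0/r}\ge\frac1{3+A(r-1)^2/r}.
\]
Finally, $(r-1)^2=(e^h-1)^2+(r-e^h)(e^h-1)+(r-e^h)(r-1)\le(e^h-1)^2+2e^h/A$. As $r>e^h$, this gives $A(r-1)^2/r\le4A\sinh^2(h/2)+2$.

\smallskip\noindent\textit{Proof of (ii).} Use $2$-bursts until one succeeds. As $n\to\infty$, this is the $j$-th one with probability $2^{-j}$, and then $|I_t|=3$ and $\Lambda_t\ge j\log2$. If $2^j\le e^h$, use one more burst, of size $\lceil9e^h2^{-j}\rceil-2$. It multiplies $e^\Lambda$ by at least $3e^h2^{-j}$, so a stall gives $W\le e^{-h}$. The limiting probability of this stall is at least $2^je^{-h}/9$. Sum over $j$.

\smallskip\noindent\textit{Proof of (iii).} The upper bound is Theorem~\ref{thm:grow}(iii). For the lower bound, use bursts of size $b=\lfloor\Cg A\rfloor$ as long as they stall. After $j=\lfloor h/\log(1+\frac{b-1}A)\rfloor+1$ stalls we have $W<Ae^{-h}$. The limiting probability $b^{-j}$ of this has the stated form.

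\smallskip\noindent\textit{Proof of (iv).} In each round, inform one prescribed vertex with probability $\eta$. As $\eta\to0$, the value of the clock just before $B$ vertices are informed converges in distribution to $\sum_{k=A}^{B-1}\xi_k/k$, where the $\xi_k$ are independent standard exponentials. The variable $\exp(-\sum_k\xi_k/k)$ is distributed as the $A$-th smallest of $B-1$ uniform points in $[0,1]$. So, as $B\to\infty$, the failure probability tends to the probability that a Poisson variable with mean $Ae^{-h}$ is at least $A$. This is at least $e^{-Ae^{-h}}(Ae^{-h})^A/A!$, and $A!\le e\sqrt A\,(A/e)^A$.

\smallskip\noindent\textit{The shrinking phase.} The upper bound is Theorem~\ref{thm:shrink}(ii). Fix $h'>h$ and $J$, let $L_j=\lceil De^{h'j}\rceil$ for $-1\le j\le J$, and let $C=L_J$. For $j=J,\dots,0$, use an $(L_j-L_{j-1})$-burst when $|U_t|=L_j$. It advances $\Gamma$ by $h'+o(1)$, and stalls with probability $(1+o(1))e^{-h'(j+1)}/((1-e^{-h'})D)$. After the first stall, use steps until $|U_t|=D$. At that moment $\Gamma_t=(J+1)h'+o(1)\ge\log(C/D)+h$, so $\late$ occurs. The stalling probabilities are $o(1)$, so the probability of some stall is asymptotic to their sum. Let $D\to\infty$, then $J\to\infty$ and $h'\to h$.
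\end{proof}

We now show that the constant $2$ in \eqref{eq:mean} cannot be lowered.

\begin{proposition}\label{prop:two}
For every $\eps>0$ and all large $n$, there is an adaptive sequence of graphs with a fixed degree sequence and $m=\Theta(n)$ edges with the following property. For every deterministic $q$ with $\sum_tq(t)=\infty$, \pp started from a suitable set of constant size satisfies
\[
\EE\Bigl[\sum_{t<T}\log\bigl(1+q(t)\varphi(G_t)\bigr)\Bigr]\ge(2-\eps)\log m .
\]
\end{proposition}

\begin{proof}
Fix a large even constant $K$ and a much larger constant $N_0$. One vertex $z$ has degree $2K$, and all others have degree $14$. The set $I_0$ consists of $z$ and $N_0$ further vertices. Call $I_t\setminus\{z\}$ and $U_t$ the two \emph{sides}, and let $N$ be the size of the smaller one. While $N\ge N_0$, put a graph from Lemma~\ref{lem:tool-iso} on each side, delete a matching of $K/2$ edges from each, and join the $2K$ endpoints to $z$. Afterwards use $G_0$.

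We claim that $\varphi(G_t)\ge K/(14N+2K)$ while $N\ge N_0$. Consider a nonempty set $S$ with $z\notin S$. For a side $Y$, let $b_Y$ count the edges leaving $S$ from $S\cap Y$.
\begin{itemize}
\item If $|S\cap Y|\le|Y|/2$, then $b_Y\ge3|S\cap Y|$, because each deleted boundary edge is replaced by an edge to $z$.
\item Otherwise let $j=|Y\setminus S|$. At least $3j-j$ boundary edges survive inside $Y$, and at least $K-j$ go to $z$. So $b_Y\ge K+j$.
\end{itemize}
For the smaller side, both cases give $b_Y\ge K|S\cap Y|/N$. If the larger side is in the first case, then at least $K|S|/N$ edges leave $S$, and $\vol(S)=14|S|$. If it is in the second case, then at least $K+j$ edges leave $S$, and $\vol(V\setminus S)\le14(N+j)+2K$. The claim follows.

In such a round only the $K$ uninformed neighbors of $z$ can be informed, and in expectation at most $q(t)(K/14+1/2)$ of them are. Let $\Psi(k)=\sum_{j=1}^{k-1}1/\min\{j,n-j\}$. By the choice of $K$ and $N_0$,
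\[
\EE_t\bigl[\Psi(|I_{t+1}|)-\Psi(|I_t|)\bigr]\le\frac{q(t)(K/14+1/2)}{N-K}\le\Bigl(1+\frac\eps3\Bigr)\frac{q(t)K}{14N+3K}\le\Bigl(1+\frac\eps3\Bigr)\log\bigl(1+q(t)\varphi(G_t)\bigr).
\]
Since $\sum_tq(t)=\infty$, almost surely we reach $|U_t|<N_0$. By then $\Psi$ has increased by $2\log n-O(1)$. Summing over the rounds up to that time completes the proof.
\end{proof}

\section{Applications}

In this section $w\equiv1$ and $|I_0|=1$.

\subsection{Arbitrary Credibility}

We begin with a criterion for complete spreading that holds for every process. The corresponding threshold in \cite[Theorem 4.6]{ORSS} exceeds $2\cdot10^{30}\log n$.

\begin{corollary}
Assume $\mathcal P_0$. With probability at least $1-(h+5)e^{-h}$, we have $I_t=V$ whenever $\sum_{i<t}\log(1+\max\{\delta_i,\sigma_i\})\ge2\log n+2h$.
\end{corollary}

\begin{proof}
The sum is at most $\Lambda_t+\Gamma_t$. By Theorems~\ref{thm:grow}(ii) and~\ref{thm:shrink}(i), with the stated probability both clocks are below $\log n+h$ for all $t<T$.
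\end{proof}

On expanders the clocks are nearly deterministic. For a deterministic credibility function, let
\[
\bar\Lambda(t)=\sum_{i<t}g(q(i)),\qquad t^*=\min\{t:\bar\Lambda(t)\ge\log n\},\qquad\bar\Gamma(t)=\sum_{t^*\le i<t}s(q(i)).
\]

\begin{theorem}\label{thm:exp}
Consider \push, \pull or \pp on a sequence of regular graphs with $\lambda(G_t)\le\lambda\le1/5$. Let $n$ be large and $1\le h\le\frac14\log n$. There is a constant $K$ such that, with $R=K(h+\lambda\log n)$, the following hold for all $t$ simultaneously with probability at least $1-Khe^{-h}$.
\begin{enumerate}[(i)]
\item $\bigl|\log|I_t|-\min\{\bar\Lambda(t),\log n\}\bigr|\le R$.
\item If the protocol is \push, or if $q(i)\le1-\eps$ for all $i\ge\frac12\log n$, then
\[
\bigl|\log\max\{|U_t|,1\}-\max\{\log n-\bar\Gamma(t),0\}\bigr|\le R,
\]
and $U_t=\emptyset$ whenever $\bar\Gamma(t)\ge\log n+R$.
\end{enumerate}
The constant $K$ is absolute, except that in (ii) it depends on $\eps$ for \pull and \pp.
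\end{theorem}

\begin{proof}
With probability $1-O(he^{-h})$, we have for all $t$ that
\begin{equation}\label{eq:good}
\bigl|\log|I_t|-\Lambda_t\bigr|\le h,\qquad|U_t|\le ne^{h-\Gamma_t},\qquad\max\{|U_t|,1\}\ge(n-1)e^{-h-1-\Gamma_t}.
\end{equation}
The first two bounds come from Theorem~\ref{thm:grow}(i),(ii) and Theorem~\ref{thm:shrink}(i). The third follows from Theorem~\ref{thm:shrink}(ii), by a union bound over the events $\early$ for $D=1,e,e^2,\dots$. We assume \eqref{eq:good} from now on; the rest of the argument is deterministic. Put $R_0=h+\lambda\log n$, $x_t=|I_t|/n$ and $y_t=1-x_t$. Let $t_1\le\infty$ be the first time that $x_t>1/2$.

\smallskip\noindent\textit{Before $t_1$.} For $i<t_1$, Lemma~\ref{lem:exp}(i) gives $q(i)\le5\delta_i\le10(\Lambda_{i+1}-\Lambda_i)$. By \eqref{eq:good}, the clock $\Lambda$ never exceeds $\log n+h$, and $x_i\le\min\{1,e^{\Lambda_i+h}/n\}$. Therefore
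\[
\sum_{i<t_1}q(i)(x_i+\lambda)\le10\int_0^{\log n+h}\bigl(\min\{1,e^{\ell+h}/n\}+\lambda\bigr)\,d\ell=O(R_0).
\]
By Lemma~\ref{lem:exp}(i) and \eqref{eq:good}, it follows that
\begin{equation}\label{eq:first}
\log|I_t|=\bar\Lambda(t)+O(R_0)\quad\text{and}\quad\Gamma_t=O(R_0)\qquad\text{for }t\le t_1.
\end{equation}
This proves (i) for $t\le t_1$. For $t>t_1$, part (i) holds because $|I_t|>n/2$ and $\bar\Lambda(t)\ge\bar\Lambda(t_1)\ge\log n-O(R_0)$.

\smallskip\noindent\textit{Comparing $t_1$ with $t^*$.} Both $\Lambda$ and $\bar\Lambda$ grow by at most $\log3$ per round. Hence $t^*\ge\frac12\log n$, and by \eqref{eq:good} also $t_1\ge\frac12\log n$. By \eqref{eq:first}, the sum of $g(q(i))$ over the rounds between $t_1$ and $t^*$ is $O(R_0)$, whichever of the two comes first. Under the hypothesis of (ii), $s(q(i))=O(g(q(i)))$ in these rounds. So $\sum_{t_1\le i<t}s(q(i))=\bar\Gamma(t)+O(R_0)$ for all $t$.

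\smallskip\noindent\textit{After $t_1$.} Let $t_1<t\le T$. For $t_1\le i<t$ we have $q(i)\le5\sigma_i$ and $y_i\le\min\{1,e^{h-\Gamma_i}\}$. Since $\sigma_i=\int_{\Gamma_i}^{\Gamma_{i+1}}e^{\Gamma_i-\ell}\,d\ell$,
\[
\sum_{t_1\le i<t}\sigma_iy_i\le\int_0^\infty\min\{1,e^{h-\ell}\}\,d\ell=h+1.
\]
Also $\sum_{i<t}\sigma_i\le\Gamma_{t-1}+1\le\log n+h+1$, because $U_{t-1}\ne\emptyset$. By Lemma~\ref{lem:exp}(ii), the errors in these rounds thus add up to $O(R_0)$. With \eqref{eq:first} and the previous paragraph, we get $\Gamma_t=\bar\Gamma(t)+O(R_0)$ for all $t\le T$.

For $t<T$, the bounds \eqref{eq:good} now give $0\le\log|U_t|=\log n-\bar\Gamma(t)+O(R_0)$. For $t\ge T$, the last bound in \eqref{eq:good} gives $\bar\Gamma(t)\ge\bar\Gamma(T)\ge\log n-O(R_0)$. Together these prove (ii).
\end{proof}

In the next two subsections we assume $\lambda=o(1)$ and take $h=\sqrt{\log n}$. Then $R=o(\log n)$, and Theorem~\ref{thm:exp} holds w.h.p.

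\subsection{Power-Law Credibility}

\begin{corollary}
Let $q(t)=(t+1)^{-\alpha}$ for a constant $\alpha\in(0,1]$. Then w.h.p.
\[
T=(1+o(1))\Bigl(\frac{2(1-\alpha)}\chi\log n\Bigr)^{1/(1-\alpha)}\ \text{ if }\alpha<1,\qquad\qquad T=n^{2/\chi+o(1)}\ \text{ if }\alpha=1.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:exp}(ii) gives $\bar\Gamma(T)=(1+o(1))\log n$. As $q\to0$, both $g(q)$ and $s(q)$ equal $\chi q+O(q^2)$, and $t^*\to\infty$. Hence $\chi\sum_{i=1}^Ti^{-\alpha}=(2+o(1))\log n$.
\end{proof}

\subsection{Additive and Multiplicative Credibility}

Let $\alpha=\kappa/\log n$ for a constant $\kappa>0$. For additive credibility $q(t)=\max\{1-\alpha t,0\}$, let $d\omega=du$. For multiplicative credibility $q(t)=(1-\alpha)^t$, let $d\omega=du/u$. Put
\[
\kappa_c=\int_0^1g(u)\,d\omega ,
\]
and let $I_\infty$ and $U_\infty$ be the final informed and uninformed sets.

\begin{corollary}\label{cor:decay}
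The following hold w.h.p.
\begin{enumerate}[(i)]
\item If $\kappa>\kappa_c$, then $|I_\infty|=n^{\kappa_c/\kappa+o(1)}$.
\item If $\kappa<\kappa_c$, define $u_\kappa\in(0,1)$ by $\int_{u_\kappa}^1g\,d\omega=\kappa$, and let $\beta=\frac1\kappa\int_0^{u_\kappa}s\,d\omega>0$. Then $|U_\infty|=n^{1-\beta+o(1)}$ if $\beta<1$, and $U_\infty=\emptyset$ if $\beta>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $t\ge\frac12\log n$ we have $q(t)\le e^{-\kappa/2}$, so both parts of Theorem~\ref{thm:exp} apply. The summands of $\bar\Lambda$ and $\bar\Gamma$ are bounded and monotone, so the sums differ from the corresponding integrals by $O(1)$. Substituting $u=q(t)$ gives
\[
\bar\Lambda(t)=\frac{1+o(1)}\alpha\int_{q(t)}^1g\,d\omega+O(1).
\]
In case (i), $\bar\Lambda(\infty)=(\kappa_c/\kappa+o(1))\log n$. In case (ii), $q(t^*)\to u_\kappa$, and the same substitution gives $\bar\Gamma(\infty)=(\beta+o(1))\log n$.
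\end{proof}

\begin{remark}
For \push and \pull with additive credibility, $\kappa_c=\log(4/e)$, in agreement with \cite[Section 4.3]{ORSS}. With multiplicative credibility,
\[
\kappa_c=\int_0^1\frac{\log(1+u)}u\,du=\frac{\pi^2}{12}.
\]
In \cite[Section 4.4]{ORSS}, almost complete spreading is proved for $\kappa\le1/8$, and the rumor is stated to die out for $\kappa\ge1/2$. The latter constant should be $2$, since the estimate $\exp(\kappa^{-1}\log n)\le\sqrt n$ used there requires $\kappa\ge2$. Corollary~\ref{cor:decay} closes the gap. As $\beta$ decreases strictly in $\kappa$, it also gives a second sharp threshold, at $\beta=1$, for informing every vertex.
\end{remark}

\subsection{Fixed Credibility}

\begin{corollary}\label{cor:fixed}
In the setting of Theorem~\ref{thm:exp}, let $q(t)=q\in(0,1)$ be a constant. With probability $1-O(he^{-h})$,
\[
T=\Bigl(\frac1{g(q)}+\frac1{s(q)}\Bigr)\log n+O(h+\lambda\log n).
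\]
\end{corollary}

\begin{proof}
We have $t^*=\lceil\log n/g(q)\rceil$ and $\bar\Gamma(t)=(t-t^*)s(q)$ for $t\ge t^*$. Apply Theorem~\ref{thm:exp}(ii).
\end{proof}

\section{Conclusions}

The two clocks $\Lambda_t$ and $\Gamma_t$ determine the sizes of the informed and uninformed sets up to tight multiplicative errors, and we have found how likely a large error can be. For \pp, one reciprocal inequality carries the criterion over to arbitrary graphs.

Some questions remain. Proposition~\ref{prop:two} uses an adaptive adversary, and we do not know the best constant in the $O(\log n/\varphi)$ bound for static graphs. For a single source under $\mathcal P_1$ alone, the worst failure probability $\Theta(he^{-h})$ is determined only up to a constant factor. Finally, Theorem~\ref{thm:exp}(ii) does not cover \pull and \pp when the credibility stays close to $1$ late in the process.

\appendix
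\section{Tools}

\begin{lemma}[Ville's inequality]\label{lem:tool-ville}
If $(Y_t)$ is a nonnegative supermartingale with deterministic $Y_0$, then $\PP[\exists t:Y_t\ge y]\le Y_0/y$ for every $y>0$.
\end{lemma}

\begin{lemma}[\cite{DR}]\label{lem:tool-na}
A family of indicators of which at most one equals $1$ is negatively associated. Negative association is preserved by taking unions of independent families, and by applying increasing functions to disjoint subfamilies. Negatively associated indicators satisfy the inequalities in $\mathcal P_1$ and $\mathcal P_1'$.
\end{lemma}

\begin{lemma}[Bollob\'as~\cite{Bol}]\label{lem:tool-iso}
For every large $N$, there is a $14$-regular graph on $N$ vertices in which at least $3|S|$ edges leave every set $S$ with $|S|\le N/2$.
\end{lemma}

This is a special case of the bound $d/2-\sqrt{d\log2}$ on the isoperimetric number of random $d$-regular graphs.

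\begin{lemma}\label{lem:tool-spec}
Let $G$ be $d$-regular with $d\ge1$ and $\lambda(G)\le\lambda$. Let $|I|=xn$, $y=1-x$ and $a_v=|N(v)\cap I|/d$. Then $\lambda\ge1/d$, and
\[
\sum_{v\in V}a_v=xn,\qquad\Bigl|\sum_{v\notin I}a_v-xyn\Bigr|\le\lambda xyn,\qquad\sum_{v\in V}a_v^2\le(x+\lambda^2)xn .
\]
\end{lemma}

\begin{proof}
Let $P$ be the adjacency matrix divided by $d$. For an edge $uv$, the vector $\mathbf 1_u-\mathbf 1_v$ has Rayleigh quotient $-1/d$, so $\lambda\ge1/d$. Write $\mathbf 1_I=x\mathbf 1+f$, where $f\perp\mathbf 1$ and $\|f\|^2=xyn$. Then $a=x\mathbf 1+Pf$, and the three sums equal $xn$, $\ xyn-\langle f,Pf\rangle$ and $x^2n+\|Pf\|^2$.
\end{proof}

\end{document}
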